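\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\varepsilon}
\newcommand{\cl}{{\rm cl}}
\newcommand{\sbb}{{\rm sb}}
\newcommand{\inte}{{\rm int}\,}
\newcommand{\half}{{\textstyle\frac12}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Poincar\'e\,--\,Birkhoff theorem on arbitrary domains,\\
and the optimality of the avoiding rays condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\sc Abstract.}
We prove a Poincar\'e\,--\,Birkhoff theorem on the product of the $N$-torus and an arbitrary compact set $K\subseteq\R^N$. An avoiding rays condition yields $N+1+\cl(K)$ fixed points, where $\cl$ is the cuplength, both for Hamiltonian flows and for exact symplectic maps. Conversely, on a connected smooth boundary, avoiding a field of pointed convex cones forces a fixed point only if the cones contain all the outward rays or all the inward rays. In particular the twist cannot be replaced by a condition on the Brouwer degree, which answers a question of Fonda and Ure\~na.
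\end{quote}

\section{Introduction}

An area-preserving homeomorphism of the annulus which turns the two boundary circles in opposite directions has two fixed points. This is the Poincar\'e\,--\,Birkhoff theorem \cite{Poi,Bir}. With $N$ degrees of freedom the annulus becomes $\T^N\times D$, where $\T=\R/2\pi\mathbb Z$ and $D\subseteq\R^N$, and one studies exact symplectic maps
\begin{equation}\label{P}
\mathcal P(x,y)=(x+\vartheta(x,y),\rho(x,y))\,,
\end{equation}
with $\vartheta,\rho$ being $2\pi$-periodic in $x_1,\dots,x_N$. Moser and Zehnder \cite[Theorem 2.21]{MZ} found $N+1$ fixed points when $D$ is convex, $\mathcal P$ is close to the identity or has a monotone twist, and, for some $c\in D$,
\begin{equation}\label{twist}
\langle\vartheta(x,y),y-c\rangle>0\qquad\text{on }\R^N\times\partial D\,.
\end{equation}

For time maps of Hamiltonian systems, Fonda and Ure\~na \cite{FU1} dispensed with closeness to the identity and with monotonicity. Fonda and Gidoni \cite{FG} unified the twist conditions of \cite{FU1}, including the indefinite ones, by means of cones generated by the gradient of an asymptotically quadratic function. In \cite{FU2}, which is our starting point, Fonda and Ure\~na obtained $N+1$ periodic solutions ($2^N$ if they are nondegenerate) when $\partial D$ is diffeomorphic to a sphere and $\vartheta$ avoids its outward, or its inward, normal rays. They asked whether a condition on the degree of $\vartheta(x,\cdot)$ would be enough. Here we remove all restrictions on the domain, increase the number of solutions according to its topology, treat maps which are not assumed to come from a flow, and answer that question.

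\medbreak

We consider the system
$$
\dot x=\nabla_yH(t,x,y)\,,\qquad \dot y=-\nabla_xH(t,x,y)\,,\leqno{\hspace{5mm}(HS)}
$$
also written $\dot z=J\nabla H(t,z)$. The function $H:\R\times\R^{2N}\to\R$ and its gradient with respect to $z=(x,y)$ are continuous, $T$-periodic in $t$ and $2\pi$-periodic in each $x_i$. Uniqueness for initial value problems is not assumed. Solutions, or fixed points, are {\em geometrically distinct} if they do not differ by a translation of $x$ in $2\pi\mathbb Z^N$.

Let $K\subseteq\R^N$ be any nonempty compact set. For $y\in\partial K$ and $\delta>0$, let $\mathscr N_\delta(y)$ be the closed convex cone generated by the vectors $y'-y''$, where $|y'-y|<\delta$ and $y''$ is a point of $K$ nearest to $y'$. We set
$$
\mathscr R_+(y):=\bigcap_{\delta>0}\mathscr N_\delta(y)\,,\qquad \mathscr R_-(y):=-\mathscr R_+(y)\,.
$$
If $K$ is the closure of a $C^1$ domain with unit outward normal $\nu$, these are the rays $\mathscr R_\pm(y)=\{\pm\lambda\nu(y):\lambda\ge0\}$ of \cite{FU2}. If $K$ is a convex body, $\mathscr R_+(y)$ is its normal cone. We say that $(HS)$ satisfies the {\em avoiding outward rays condition} on $K$ if all maximal solutions with $y(0)\in K$ are defined on $[0,T]$, and
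\begin{equation}\label{arc}
y(T)=y(0)\in\partial K\quad\Longrightarrow\quad x(T)-x(0)\notin\mathscr R_+(y(0))\,.
\end{equation}
The {\em inward} condition has $\mathscr R_-$ in place of $\mathscr R_+$. Unlike in \cite{FU2}, no twist is asked of the solutions with $y(T)\ne y(0)$.

Cohomology is taken with coefficients in an arbitrary fixed field. We write $\cl(K)$ for the cuplength of the \v Cech cohomology of $K$, that is, the largest number of classes of positive degree with nonzero product, and $\sbb(K)$ for its total dimension.

\begin{theorem}\label{main}
Let $(HS)$ satisfy the avoiding outward (or inward) rays condition on the compact set $K$. Then it has at least $N+1+\cl(K)$ geometrically distinct $T$-periodic solutions with $y(0)\in\inte K$. If $H$ is twice continuously differentiable in $z$ and none of the $T$-periodic solutions with $y(0)\in\inte K$ has $1$ as a Floquet multiplier, there are at least $2^N\sbb(K)$ of them.
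\end{theorem}

When $\partial K$ is an embedded sphere this contains \cite[Theorem 1.1]{FU2}. For a planar disc with $k\ge1$ holes the two bounds are $4$ and $4(k+1)$; for a solid torus in $\R^3$ they are $5$ and $16$. Both are attained whenever $K$ is diffeomorphic to the product of a torus and a ball (see the end of Section \ref{s3}).

The same bounds hold for maps. We call (\ref{P}) {\em exact symplectic} if $\langle\rho,d(x+\vartheta)\rangle-\langle y,dx\rangle=d\sigma$ for some function $\sigma$ which is $2\pi$-periodic in each $x_i$.

\begin{theorem}\label{maps}
Let $U\supseteq K$ be open, and let $\mathcal P:\R^N\times U\to\R^{2N}$ be an injective, exact symplectic $C^\infty$ map of the form (\ref{P}). Assume that $\vartheta(x,y)\notin\mathscr R_+(y)$ whenever $\rho(x,y)=y\in\partial K$, or that the same holds with $\mathscr R_-$. Then $\mathcal P$ has at least $N+1+\cl(K)$ geometrically distinct fixed points in $\R^N\times\inte K$. If $1$ is not an eigenvalue of $\mathcal P'$ at any fixed point in this set, there are at least $2^N\sbb(K)$.
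\end{theorem}

Taking for $K$ a slightly shrunken copy of $\overline D$, we see that the Moser\,--\,Zehnder theorem holds for all smooth exact symplectic embeddings, without closeness to the identity or monotone twist.

\medbreak

We now ask how far the twist can be weakened. Let $\mathcal S=\partial D$ be a hypersurface. A family of sets $\mathscr C(y)\subseteq\R^N$, $y\in\mathcal S$, will be called {\em forcing} if $(HS)$ has a $T$-periodic solution with $y(0)\in D$ whenever its solutions with $y(0)\in\overline D$ are defined on $[0,T]$ and satisfy
$$
y(0)\in\mathcal S\quad\Longrightarrow\quad x(T)-x(0)\notin\mathscr C(y(0))\,.
$$

\begin{theorem}\label{conv}
Let $N\ge2$, let $\mathcal S\subseteq\R^N$ be a compact connected $C^\infty$ hypersurface, and let $D$ be the bounded open set which it encloses.
\begin{enumerate}
\item[(a)] Let $\mathscr C$ have closed graph, each $\mathscr C(y)$ being a convex cone which contains $0$ and contains no line. Then $\mathscr C$ is forcing if and only if either $\mathscr C(y)\supseteq\mathscr R_+(y)$ for all $y\in\mathcal S$, or $\mathscr C(y)\supseteq\mathscr R_-(y)$ for all $y\in\mathcal S$.
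\item[(b)] Let $c\in D$. The family $\mathscr C(y)=\{\zeta:\langle\zeta,y-c\rangle\le0\}$, which corresponds to (\ref{twist}), is forcing if and only if $D$ is star-shaped with respect to $c$.
\end{enumerate}
In the nonforcing cases there is a counterexample which is autonomous, of class $C^\infty$, and has no $T$-periodic solution with $y(0)\in\overline D$.
\end{theorem}

Thus, if the rays are tilted, however slightly and on however small a part of $\mathcal S$, all periodic solutions may be lost. The question raised in \cite{FU2} was whether it suffices to assume that $\deg(\vartheta(x,\cdot),D,0)$ equals $1$, or $(-1)^N$, for every $x$. The answer is negative, even for a round ball.

\begin{corollary}\label{degree}
Let $D$ be as in Theorem \ref{conv} and let $d\in\mathbb Z$. There is a smooth autonomous system $(HS)$ whose time-$T$ map has no fixed points in $\R^N\times\overline D$, although $\vartheta\ne0$ on $\R^N\times\mathcal S$ and $\deg(\vartheta(x,\cdot),D,0)=d$ for every $x$.
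\end{corollary}

These examples are not required to leave the boundary invariant, so they do not bear on Arnold's problem about linked spheres (see \cite{Gol}). Apart from case (b), we do not classify cones which are nonconvex or contain lines, such as those describing indefinite twists.

\medbreak

In \cite{FU2} the Hamiltonian is modified by a `basket function' having no critical points in the exterior of the sphere. For a general $K$, topology prevents the existence of such a function. We keep the idea of a large penalization, but we control it only near $K$ (Section \ref{s2}) and add it to the action as a boundary term (Section \ref{s3}). The unwanted critical points then lie at high levels, and we count only the low ones (Section \ref{s4}). Theorem \ref{maps} is proved in Section \ref{s5}, where a sheaf constructed by Guillermou takes the place of the action. Section \ref{s6} contains the counterexamples. The facts on sheaves, used only in Section \ref{s5}, are stated in the Appendix.

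The reflection $x\mapsto-x$, which changes $H(t,x,y)$ into $-H(t,-x,y)$ and conjugates exact symplectic maps to exact symplectic maps, exchanges the two avoiding rays conditions. We shall therefore prove Theorems \ref{main} and \ref{maps} under the {\em inward} one.

\section{Compact sets in $\R^N$}\label{s2}

Let $M$ be a closed manifold (compact, without boundary, possibly disconnected) and let $Z\subseteq M$ be open and nonempty. We denote by $\sbb(M|Z)$ the rank of the restriction $H^*(M)\to H^*(Z)$, and by $\cl(M|Z)$ the largest number of classes of positive degree on $M$ whose product has nonzero restriction to $Z$. The next lemma places $K$ in a closed manifold by doubling, as Arnold did with the annulus \cite[Appendix 9]{Arn}, and provides the penalizing function.

\begin{lemma}\label{pen}
Let $U\supseteq K$ be open and let $\beta\le\sbb(K)$ be an integer. Let $\Lambda\subseteq U\times\R^N$ be a set whose part over each compact subset of $U$ is compact, and which contains no pair $(y,\vartheta)$ with $y\in\partial K$ and $\vartheta\in\mathscr R_-(y)$.

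Then there are a closed $N$-manifold $Q$, a smooth map $\mathfrak p:Q\to U$, an open set $O\subseteq Q$ which $\mathfrak p$ identifies diffeomorphically with a neighborhood of $K$, an open set $O_0$ with $K\subseteq O_0\subseteq O$, and a smooth function $h:Q\to[0,1]$, such that:
\begin{enumerate}
\item[(i)] $h=0$ on $O_0$ and $h=1$ on $Q\setminus O$;
\item[(ii)] if $h(y)<1$, $\lambda\ge0$ and $(y,-\lambda\nabla h(y))\in\Lambda$, then $y\in\inte K$;
\item[(iii)] for $M:=\T^N\times Q$ and $Z:=\T^N\times O_0$ one has
$$\cl(M|Z)\ge N+\cl(K)\,,\qquad \sbb(M|Z)\ge2^N\beta\,.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\beta$ independent \v Cech classes on $K$, and $\cl(K)$ classes of positive degree with nonzero product. By the continuity of \v Cech cohomology they all extend to an open set $U_1$ with $K\subseteq U_1\subseteq U$. Let $w:\R^N\to\R$ be smooth and positive on $K$, with $0$ as a regular value and with $\{w\ge0\}$ a compact subset of $U_1$. We set
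$$
Q:=\{(y,s)\in\R^{N+1}:s^2=w(y)\}\,,\qquad \mathfrak p(y,s):=y\,,\qquad O:=Q\cap\{s>0\}\,.
$$
The pullbacks of the extended classes by $\mathfrak p$ restrict to the original ones on $K\subseteq O$. Hence (iii) follows from the K\"unneth formula, whatever the choice of $O_0$.

Let $d:={\rm dist}(\cdot,K)$. For $\delta>0$, let $d_\delta$ be the convolution of $\max\{d-2\delta,0\}$ with a nonnegative mollifier supported in the ball of radius $\delta$. Fix a smooth nondecreasing $\chi:\R\to[0,1]$ with $\chi(0)=0$ and $\chi(1)=1$, and set $h_\delta:=\chi(d_\delta/\delta)$. This function vanishes on $O_0:=\{d<\delta\}$ and equals $1$ where $d\ge4\delta$. For small $\delta$ it can be extended by $1$ from $O$ to $Q$, and (i) holds.

Suppose that (ii) fails for a sequence $\delta_n\to0$. We obtain pairs $(y_n,\vartheta_n)\in\Lambda$ with $y_n\notin\inte K$, $d(y_n)<4\delta_n$ and $\vartheta_n=-\lambda_n\nabla h_{\delta_n}(y_n)$. A subsequence converges to some $(y,\vartheta)\in\Lambda$ with $y\in\partial K$. At almost every $y'\notin K$ one has $\nabla d(y')=(y'-y'')/|y'-y''|$, where $y''\in K$ is nearest to $y'$. Thus $-\vartheta_n$ is an integral, with nonnegative weight, of such vectors with $|y'-y_n|\le\delta_n$. For each fixed $\delta>0$ it follows that $-\vartheta_n\in\mathscr N_\delta(y)$ when $n$ is large. Hence $\vartheta\in\mathscr R_-(y)$, a contradiction.
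\end{proof}

\section{Modifying the action functional}\label{s3}

We deduce Theorem \ref{main} from an abstract result, whose proof is deferred to Section \ref{s4}. Let $M$ be a closed Riemannian manifold, and let the smooth function $h:M\to[0,1]$ vanish on the nonempty open set $Z$. Let $E$ be a Hilbert space and $L:E\to E$ a selfadjoint operator with $L^2=I$. Let $E_1\subseteq E_2\subseteq\dots$ be finite-dimensional $L$-invariant subspaces with dense union, and let $P_n$ be the orthogonal projection on $E_n$. Given $\psi\in C^1(M\times E)$ and $\lambda>0$, we set
$$
\Phi(m,e):=\half\langle Le,e\rangle+\psi(m,e)+\lambda h(m)\,.
$$

\begin{theorem}\label{abs}
Assume that
\begin{enumerate}
\item[{$[\psi_1]$}] $\psi$ is bounded and $\nabla_E\psi$ has relatively compact image.
\end{enumerate}
Then, for large $\lambda$, $\Phi$ has at least $\cl(M|Z)+1$ critical points with $h(m)<1$. If, moreover,
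\begin{enumerate}
\item[{$[\psi_2]$}] $\psi$ is $C^2$ and, for some $n$, $\|(I-P_n)\,{\rm Hess}_E\psi\,(I-P_n)\|\le\half$ everywhere,
\item[{$[\psi_3]$}] the Hessian of $\Phi$ is injective at each critical point with $h(m)<1$,
\end{enumerate}
then there are at least $\sbb(M|Z)$ such points.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
After rescaling time we have $T=2\pi$. By Kamke's convergence theorem \cite[Ch.~II, Theorem 3.2]{Har}, every sequence of solutions starting in $[0,2\pi]^N\times K$ has a subsequence which converges uniformly on $[0,T]$. Hence there is $R$ such that $|y(t)|<R$ on $[0,T]$ whenever $y(0)\in K$. We multiply $H$ by a smooth compactly supported function of $y$ which equals $1$ for $|y|\le R$. Considering the first time at which $|y(t)|=R$, one sees that the solutions on $[0,T]$ with $y(0)\in K$ remain the same, and so do their linearizations. We may thus assume that $H$, $\nabla H$ and, in the $C^2$ case, ${\rm Hess}_zH$ are bounded.

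By the Ascoli\,--\,Arzel\`a theorem and the avoiding inward rays condition, Lemma \ref{pen} applies to $U=\R^N$, any integer $\beta\le\sbb(K)$, and
$$
\Lambda:=\big\{(y(0),x(T)-x(0)):(x,y)\text{ solves $(HS)$ on }[0,T],\ y(T)=y(0)\big\}\,.
$$
Let $Q,\mathfrak p,O,h,M,Z$ be given by that lemma. We regard $h$ as a function on $M$.

In order to evaluate $y$ at $t=0$ while allowing $x$ to jump there, we use fractional Sobolev spaces with unequal exponents, an idea taken from Fonda and Ortega \cite{FO}. Let $\widetilde H^s$ be the space of $2\pi$-periodic $\R^N$-valued functions $u=\sum_{k\ne0}u_ke^{ikt}$ with $\|u\|^2:=2\pi\sum|k|^{2s}|u_k|^2<\infty$. Let $E:=\widetilde H^{1/4}\times\widetilde H^{3/4}$, and let $E_n$ consist of the trigonometric polynomials of degree at most $n$. The rule $(Aw)_k:=ik|k|^{-1/2}w_k$ defines an isometry of $\widetilde H^{3/4}$ onto $\widetilde H^{1/4}$. The operator $L(u,w):=(Aw,A^{-1}u)$ is then a selfadjoint involution preserving each $E_n$, and
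$$
\half\langle L(u,w),(u,w)\rangle=\int_0^T\langle u,\dot w\rangle\,dt
$$
for smooth $(u,w)$. To $(\xi,q)\in M$ and $(u,w)\in E$ we associate
$$
x:=\xi+u\,,\qquad y:=\mathfrak p(q)+w-w(0)\,,\qquad \psi:=\int_0^TH(t,x(t),y(t))\,dt\,.
$$

The linear map $j:E\to L^3$, $j(u,w):=(u,w-w(0))$, is compact, because the embeddings $\widetilde H^{1/4}\subseteq L^3$ and $\widetilde H^{3/4}\subseteq C^0$ are. By dominated convergence and H\"older's inequality, $z\mapsto\int_0^TH(t,z)\,dt$ is bounded and $C^1$ on $L^3$, with bounded derivative. This gives $[\psi_1]$. In the $C^2$ case the same functional is $C^2$ on $L^3$ with bounded second derivative, and $[\psi_2]$ follows from $\|j(I-P_n)\|\to0$.

For $q\in O$ we have $q=y(0)$, and
$$
\Phi=\int_0^T\big[\langle x,\dot y\rangle+H(t,x,y)\big]\,dt+\lambda h(y(0))\,.
$$
Consequently a critical point with $h(q)<1$ satisfies, in the sense of periodic distributions,
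$$
\dot y=-\nabla_xH(t,x,y)\,,\qquad \dot x=\nabla_yH(t,x,y)+\lambda\nabla h(y(0))\,\delta_0\,,
$$
where $\delta_0$ is the Dirac mass. Its restriction to $]0,T[$ therefore extends to a classical solution on $[0,T]$ with
$$
y(T)=y(0)\,,\qquad x(T)-x(0)=-\lambda\nabla h(y(0))\,.
$$
Lemma \ref{pen}(ii) gives $y(0)\in\inte K$. Thus $h$ vanishes near $y(0)$ and the solution is $T$-periodic. Different critical points give geometrically distinct solutions. In the $C^2$ case, the kernel of the Hessian at such a point consists of the $T$-periodic solutions of the linearized system, so $[\psi_3]$ holds if $1$ is not a Floquet multiplier. Both bounds now follow from Theorem \ref{abs} and Lemma \ref{pen}(iii).
\end{proof}

Let us check the sharpness claimed in the Introduction. If $G$ is smooth and compactly supported on $\T^N\times\R^N$ and $H=\ee G$, then
\begin{equation}\label{small}
z(T)-z(0)=\ee TJ\nabla G(z(0))+O(\ee^2)\qquad\text{uniformly, as }\ee\to0^+\,.
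\end{equation}
Moreover, for small $\ee$ all $T$-periodic solutions are constant \cite{Yor}. Let $K$ be diffeomorphic to $\{(\theta,w)\in\T^k\times\R^{N-k}:|w|\le1\}$, where $0\le k<N$, and take $G=f(x,\theta)+|w|^2$ on $\T^N\times K$. By (\ref{small}) the inward rays are avoided. On $\T^{N+k}$ one can choose $f$ with exactly $N+k+1$ critical points, or with exactly $2^{N+k}$ nondegenerate ones, and these are the bounds of Theorem \ref{main}.

\section{Critical point theory at low levels}\label{s4}

This section proves Theorem \ref{abs}. We fix
$$
C:=\sup|\psi|+\half\sup\|\nabla_E\psi\|^2\,,\qquad \lambda>2C+1\,,\qquad a:=-C-1\,.
$$
At a critical point $\|e\|=\|\nabla_E\psi\|$, whence $|\Phi-\lambda h|\le C$. So all critical values exceed $a$, and the critical points with $\Phi\le C+1$ satisfy $h<1$. We may assume that there are finitely many of the latter, and we choose a regular value $b\in\,]C,C+1[$. We write $f^c:=\{f<c\}$. Classes on $M$ act on the cohomology of subsets of $M\times E_n$ by pullback and cup product.

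\begin{lemma}\label{thom}
Let $f:M\times E_n\to\R$ be continuous, with $|f-\half\langle Le,e\rangle-\lambda h|\le C$. There is $u\in H^*(f^b,f^a)$ such that $\alpha u\ne0$ for every $\alpha\in H^*(M)$ with $\alpha|_Z\ne0$.
\end{lemma}

\begin{proof}
Let $E^-:=E_n\cap\ker(L+I)$. Where the component of $e$ in $E^-$ vanishes we have $f\ge-C>a$. Hence the projection maps $(f^b,f^a)$ to $(E^-,E^-\setminus\{0\})$. Let $u$ be the pullback of a generator of the cohomology of this pair. If $B$ is a large closed ball around $0$ in $E^-$, then $Z\times B\subseteq f^b$ and $Z\times\partial B\subseteq f^a$. The restriction of $\alpha u$ to $(Z\times B,Z\times\partial B)$ is the cross product of $\alpha|_Z$ and a generator of $H^*(B,\partial B)$, which is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abs}]
{\em First Step: The general case.} We use Galerkin approximations, as in \cite{FLRW}. Let $\Phi_n$ be the restriction of $\Phi$ to $M\times E_n$; it satisfies the Palais\,--\,Smale condition, since $\nabla_E\psi$ is bounded. If $\nabla\Phi_{n_i}(m_i,e_i)\to0$ and $n_i\to\infty$, then $e_i=-LP_{n_i}\nabla_E\psi(m_i,e_i)+o(1)$. By $[\psi_1]$,
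\begin{equation}\label{PS}
\text{a subsequence of $(m_i,e_i)$ converges to a critical point of }\Phi\,.
\end{equation}

Let $c_1<\dots<c_k$ be the critical values of $\Phi$ below $b$. The corresponding critical points project on a finite subset of $M$. Let $\Omega'\subseteq\Omega$ be its open neighborhoods of radii $\delta$ and $2\delta$, with $\delta$ so small that $\Omega$ is a disjoint union of contractible balls. By (\ref{PS}) there is $\kappa>0$ such that, for all large $n$,
$$
\Phi_n(m,e)\le b\,,\ m\notin\Omega'\quad\Longrightarrow\quad\|\nabla\Phi_n(m,e)\|\ge\kappa\,.
$$
Choose $0<\ee<\kappa\delta/4$ so that the intervals $[c_i-\ee,c_i+\ee]$ are disjoint and lie in $]a,b[$. By (\ref{PS}) again, we can fix a large $n$ such that every critical value of $f:=\Phi_n$ in $[a,b]$ is interior to one of them.

A partition of unity gives a smooth vector field $\Xi$ on $M\times E_n$ with $\|\Xi\|\le1$, $df(\Xi)\le0$, and $df(\Xi)\le-\kappa/2$ wherever $\|\nabla f\|\ge\kappa$. Let $\gamma$ be its time-$\delta$ map. An orbit starting over $M\setminus\Omega$ stays over $M\setminus\Omega'$ up to time $\delta$. Hence $f^{c_i+\ee}$ is the union of the open sets
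$$
A:=f^{c_i+\ee}\cap\gamma^{-1}(f^{c_i-\ee})\,,\qquad A':=f^{c_i+\ee}\cap(\Omega\times E_n)\,.
$$
Let $v\in H^*(f^b,f^a)$ vanish on $(f^{c_i-\ee},f^a)$, and let $\alpha\in H^*(M)$ have positive degree. The flow shows that $v$ vanishes on $(A,f^a)$, while $\alpha$ vanishes on $A'$. Therefore $\alpha v$ vanishes on $(f^{c_i+\ee},f^a)$.

Crossing a closed interval of regular values does not change the homotopy type of the sublevel sets. By induction on $i$, every product of $k$ classes of positive degree annihilates $H^*(f^b,f^a)$. Lemma \ref{thom} then gives $k>\cl(M|Z)$.

\medbreak

{\em Second Step: The nondegenerate case.} We use the reduction of \cite{CZ}. Let $n$ be as in $[\psi_2]$. For $(m,e)\in M\times E_n$, the contraction principle gives a unique solution $g=g(m,e)\in E_n^\perp$ of
$$
g=-L(I-P_n)\nabla_E\psi(m,e+g)\,,
$$
and $g$ is $C^1$ by the implicit function theorem. The function $f(m,e):=\Phi(m,e+g(m,e))$ satisfies $\nabla f(m,e)=\nabla\Phi(m,e+g(m,e))$. Hence $f$ is $C^2$ and satisfies the Palais\,--\,Smale condition. Its critical points correspond to those of $\Phi$, and those below $b$ are nondegenerate. Since $\|g\|\le\sup\|\nabla_E\psi\|$, Lemma \ref{thom} applies to $f$ and gives $\dim H^*(f^b,f^a)\ge\sbb(M|Z)$. The Morse inequalities complete the proof.
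\end{proof}

\section{From flows to exact symplectic maps}\label{s5}

No action functional is available for a general map. We shall instead double its graph, obtaining a closed exact Lagrangian submanifold to which the results in the Appendix apply. The final count adapts the sheaf-theoretic Morse and Lusternik\,--\,Schnirelmann arguments of \cite{Ike,AI}.

\begin{proof}[Proof of Theorem \ref{maps}]
We apply Lemma \ref{pen} to $\Lambda:=\{(y,\vartheta(x,y)):\rho(x,y)=y\}$. Writing $y=\mathfrak p(q)$, and evaluating $\vartheta,\rho$ at $(x,y)$, we define a map from $M=\T^N\times Q$ to $T^*M$ by
$$
(x,q)\longmapsto\big(x+\vartheta,\ q\ ;\ \rho-y,\ -\langle\vartheta,d\mathfrak p_q(\cdot)\rangle\big)\,.
$$
It preserves $q$, and for fixed $q$ the map $x\mapsto(x+\vartheta,\rho)$ embeds $\T^N$ in $\T^N\times\R^N$. So it is an embedding. The pullback of the Liouville form is
$$
\langle\rho-y,d(x+\vartheta)\rangle-\langle\vartheta,dy\rangle=df\,,\qquad f:=\sigma-\langle y,\vartheta\rangle\,.
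$$
The image $\mathcal L$ is thus a closed exact Lagrangian submanifold, with one component over each component of $M$. Let $\mathcal F$ and $C>\max|f|$ be given by Theorem \ref{gui}, applied to each component. Fix $\lambda>2C+1$ and $b:=C+1$, and set
$$
\phi(m,t):=t+\lambda h(m)\,,\qquad A^c:=H^*(\{\phi<c\};\mathcal F)\,.
$$

{\em Claim I: The $\mathcal F$-critical points of $\phi$ below $b$ give geometrically distinct fixed points in $\R^N\times\inte K$.} The $\mathcal F$-critical points correspond to the intersections of $\mathcal L$ with the graph of $\lambda\,dh$, and their levels are $\lambda h-f$. Below $b$ we must have $h<1$. Then $q\in O$, and the intersection means that $\rho=y$ and $\vartheta=-\lambda\nabla h(y)$. By Lemma \ref{pen}, $y\in\inte K$ and $\vartheta=0$.

\medbreak

{\em Claim II: There is $u\in A^b$ such that $\alpha u\ne0$ whenever $\alpha\in H^*(M)$ and $\alpha|_Z\ne0$.} The function $-t$ has no $\mathcal F$-critical points. By Lemma \ref{mm}(i), the class $1\in H^0(\{t>C\};\mathcal F)$ extends to $M\times\R$. Let $u$ be the restriction of this extension to $\{\phi<b\}$. This set contains $Z\times\,]C,b[$, where $\alpha u$ restricts to the pullback of $\alpha|_Z$.

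\medbreak

{\em The end of the proof.} We may assume that there are finitely many $\mathcal F$-critical points below $b$, with levels $c_1<\dots<c_k$. Put $c_{k+1}:=b$. Since $\mathcal F$ vanishes for $t<-C$, Lemma \ref{mm}(i) gives $A^{c_1}=0$. By Lemma \ref{mm}(ii), classes of positive degree annihilate the kernel of $A^{c_{i+1}}\to A^{c_i}$. Hence any product of $k$ such classes annihilates $A^b$, and Claim II gives $k>\cl(M|Z)$.

If $\mathcal P'-I$ is invertible at a fixed point, the fibre coordinates $(\rho-y,-\vartheta)$ are local coordinates on $\mathcal L$. Since $\phi=t$ near the corresponding point, the graph of $d\phi$ is transversal to $\widehat{\mathcal L}$ there. When this holds at all fixed points, Lemma \ref{mm}(ii)--(iii) shows that their number is at least $\dim A^b$, which is at least $\sbb(M|Z)$ by Claim II. We conclude with Lemma \ref{pen}(iii).
\end{proof}

\section{Twist without periodic solutions}\label{s6}

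Let $N\ge2$, $\mathcal S$ and $D$ be as in Theorem \ref{conv}; in particular, $D$ is connected. We fix a smooth function $r:\R^N\to\R$ which is positive in $D$, negative outside $\overline D$, and equal to the signed distance near $\mathcal S$. For a vector field $V$, we write $Vg$ for the derivative of $g$ along $V$. We say that $V$ {\em touches $\mathcal S$ from inside} if some compact arc of an orbit lies in $\overline D$, has both ends in $D$, and meets $\mathcal S$.

\begin{proposition}\label{flex}
Let the smooth vector field $V$ touch $\mathcal S$ from inside, and assume that $Vg>0$ on $\mathcal S$ for some smooth $g:\R^N\to\R$. Then there is a smooth function $G=G(\theta,y)$ on $W:=\T\times\overline D$, without critical points, such that $\langle\nabla_yG,V\rangle>0$ on $\partial W$.
\end{proposition}

Critical points can always be pushed out of a connected manifold through its boundary. The point here is that a single touching arc allows this to be done without losing the boundary inequality.

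\begin{proof}
After a small perturbation, $g$ has finitely many critical points $a_i$ in $\overline D$, all lying in $D$. As a function on $W$, its critical set consists of the circles $\Gamma_i:=\T\times\{a_i\}$. If there are none we take $G=g$.

\medbreak

{\em First Step: Coordinates along the touching arc.} Let $\gamma$ be the arc, and let $[s_1,s_2]\ni0$ be a component of $\gamma^{-1}(\mathcal S)$, possibly a single point. On this interval $V(\gamma)$ is tangent to $\mathcal S$ and $g\circ\gamma$ has positive derivative. So $\gamma|_{[s_1,s_2]}$ is an injective, nonstationary orbit arc of the tangential component of $V$. A flow box for that component, extended along the normals, gives coordinates $(s,\eta,r)\in\R\times\R^{N-2}\times\R$ in which $\gamma(\tau)=(\tau,0,0)$ for $\tau\in[s_1,s_2]$ and
\begin{equation}\label{V}
V=\partial_s+v(s,\eta)\,\partial_r\qquad\text{on }\{r=0\}\,.
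\end{equation}
Since $v=0$ on $\gamma([s_1,s_2])$, we may shrink the chart so that $\partial_sg>0$ throughout.

There are numbers $s_-<s_1$ and $s_+>s_2$, arbitrarily close to $s_1$ and $s_2$, with
\begin{equation}\label{signs}
v(s_-,0)<0<v(s_+,0)\,.
\end{equation}
Indeed, suppose that $v(\tau,0)\le0$ in a right neighborhood of $s_2$, and let
$$\omega(\tau):=|s(\gamma(\tau))-\tau|+|\eta(\gamma(\tau))|+r(\gamma(\tau))\,.$$
From (\ref{V}) and $r\circ\gamma\ge0$ we get $\omega(\tau)\le{\rm const}\int_{s_2}^\tau\omega$ there. By Gronwall's lemma $\omega=0$, against the maximality of $[s_1,s_2]$. Reversing time gives $s_-$.

\medbreak

{\em Second Step: A box which meets every critical circle.} With $\zeta:=(\theta,\eta)\in\R^{N-1}$ near $0$, we have coordinates $(s,\zeta,r)$ on $W$. Choose a compact interval $I$ containing $s_\pm$ in its interior, and $0<r_0<1/3$, so that the rectangle $P:=I\times\{0\}\times[0,3r_0]$ lies in the chart. Interpolating between $\partial_s$ and $\nabla g+\partial_\theta$, we obtain a vector field $Y$ on $W$ with
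$$
Y=\partial_s\ \text{ near }P\,,\qquad Y=\partial_\theta\ \text{ on }\textstyle\bigcup_i\Gamma_i\,,\qquad Yg>0\ \text{ outside }\bigcup_i\Gamma_i\,.
$$

We continue the segment $\alpha(r):=(0,0,r)$, $r\le3r_0$, inside the connected set $(\T\times D)\setminus P$, to a smooth arc $\alpha:[0,1]\to W$ which meets each $\Gamma_i$ at some time $r_i<1$. As $\dim W\ge3$, general position allows us to take $\alpha$ embedded and nowhere parallel to $Y$. Completing $\alpha',Y$ to a frame along $\alpha$, we thicken the arc to a hypersurface $\widetilde\alpha(\zeta,r)$ transversal to $Y$, with $\widetilde\alpha(0,r)=\alpha(r)$, and $\widetilde\alpha(\zeta,r)=(0,\zeta,r)$ for $r\le3r_0$. Let $\ell:[0,1]\to\,]0,1]$ be smooth, equal to $1$ on $[0,r_0]$ and to a small constant on $[2r_0,1]$. Denoting by $\varphi^Y$ the flow of $Y$, we set
$$
\iota(s,\zeta,r):=\varphi^Y_{\ell(r)s}\big(\widetilde\alpha(\zeta,r)\big)\,.
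$$

This is a local diffeomorphism, and it is injective on $I\times\{0\}\times[0,1]$. In fact, for $r\le3r_0$ it equals $(\ell(r)s,0,r)$; for $r\ge2r_0$ it parametrizes a thin strip around $\alpha$; and the part $r\ge3r_0$ of this strip misses $P\cap\{r\le2r_0\}$. Hence, for small $\delta$, $\iota$ embeds the box
$$B:=I\times\{|\zeta|\le\delta\}\times[0,1]$$
in $W$, and only the face $r=0$ meets $\partial W$. From now on $(s,\zeta,r)$ are the coordinates given by $\iota$. They agree with the former ones for $r\le r_0$, so (\ref{V}) still holds. On the whole of $B$, the field $\partial_s$ is a positive multiple of $Y$.

\medbreak

{\em Third Step: Cutting the circles.} Let $F(s,\zeta):=F_1(s)F_2(\zeta)$. Here $F_1$ rises monotonically from $0$ to $1$ near $s_-$, falls monotonically back to $0$ near $s_+$, and is locally constant elsewhere. The bump function $F_2$ has small support, takes values in $[0,1[$, and satisfies $F_2(0)>\max r_i$. By (\ref{signs}) we can arrange that $F$ vanishes near the edge of the face $r=0$, and that
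\begin{equation}\label{F}
v\,\partial_sF<0\qquad\text{wherever }\partial_sF\ne0\,.
\end{equation}

The compact set $W':=W\setminus\{(s,\zeta,r)\in B:r<F(s,\zeta)\}$ misses an open arc of each $\Gamma_i$. Hence there is a smooth function $k$ on $W$, vanishing near $\partial W$, with $\partial_\theta k>0$ on each $\Gamma_i\cap W'$. Then $Yk>0$ on a neighborhood of these sets, and $Yg$ is bounded away from zero on the rest of $W'$. For small $\ee>0$, the function $g_1:=g+\ee k$ therefore satisfies $Yg_1>0$ on $W'$. In particular,
\begin{equation}\label{g1}
g_1\text{ has no critical points in }W'\,,\qquad \partial_sg_1>0\ \text{ on }B\cap W'\,.
\end{equation}

{\em Fourth Step: Restoring the boundary inequality.} We look for a smooth function $\mu(s,\zeta)>0$, equal to $1$ near the edge of the face, such that
\begin{equation}\label{mu}
\partial_sg_1+(\partial_sF+\mu v)\,\partial_rg_1>0\qquad\text{at the points }(s,\zeta,F(s,\zeta))\,.
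\end{equation}
Outside the support of $F$ the value $\mu=1$ works, because $Vg>0$. By (\ref{F}) and (\ref{g1}), the value $\mu=-\partial_sF/v$ works where $\partial_sF\ne0$, and any sufficiently small $\mu>0$ works at a point where $\partial_sF=0$. Inequality (\ref{mu}) is open, and convex in $\mu$, so a partition of unity provides the required function.

Now define $R:B\to\R$ by $R(s,\zeta,0)=F(s,\zeta)$ and
$$
\partial_rR=1+(\mu-1)\chi_1(r)-\Big(F+(\mu-1)\int_0^1\chi_1\Big)\chi_2(r)\,.
$$
Here $\chi_1:[0,1]\to[0,1]$ is smooth, with $\chi_1(0)=1$ and very small support. The smooth function $\chi_2\ge0$ has integral $1$, maximum close to $1$, and compact support in $]0,1[$ disjoint from that of $\chi_1$. Since $\max F<1$, we have $\partial_rR>0$. Also, $R=r$ near all faces of $B$ other than $r=0$. Thus $(s,\zeta,r)\mapsto(s,\zeta,R)$ extends by the identity to a diffeomorphism $\Upsilon:W\to W'$.

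By (\ref{g1}), $G:=g_1\circ\Upsilon$ has no critical points. On the face $r=0$ we have $\partial_rR=\mu$, so $VG$ is the left-hand side of (\ref{mu}). On the rest of $\partial W$ we have $VG=Vg>0$.
\end{proof}

Extend $G$ to a compactly supported function on $\T\times\R^N$, and let $H(x,y):=\ee G(x_1,y)$. By (\ref{small}), for small $\ee>0$ the time-$T$ map satisfies
\begin{equation}\label{ex}
\mathcal P(z)\ne z\ \text{ on }\R^N\times\overline D\,,\qquad \langle\vartheta(x,y),V(y)\rangle>0\ \text{ on }\R^N\times\mathcal S\,.
\end{equation}
It remains to choose $V$ and $g$.

\begin{proof}[Proof of Theorem \ref{conv}(a)]
The `if' part follows from Theorem \ref{main}. For the converse, the sets $\{y:\nu(y)\in\mathscr C(y)\}$ and $\{y:-\nu(y)\in\mathscr C(y)\}$ are closed and disjoint. If neither is the whole of $\mathcal S$, by connectedness some $y_0\in\mathcal S$ lies outside both. We construct a smooth, compactly supported vector field $V$ with
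\begin{equation}\label{sep}
\langle V(y),\zeta\rangle<0\qquad\text{for all }y\in\mathcal S\text{ and }\zeta\in\mathscr C(y)\setminus\{0\}\,.
\end{equation}

The convex hull of the unit vectors of $\mathscr C(y)$ is a compact subset of $\mathscr C(y)\setminus\{0\}$. Separating it from the origin gives a vector satisfying (\ref{sep}) at $y$. As $\mathscr C$ has closed graph, nearby vectors satisfy (\ref{sep}) at nearby points. At $y_0$ the hull can be separated from the whole line $\R\nu(y_0)$, so there we can choose a vector $V_0\ne0$ tangent to $\mathcal S$. Near $y_0$ we take
$$V(y):=V_0+\kappa\langle y-y_0,V_0\rangle\nabla r(y_0)\,,$$
and we complete the construction by a partition of unity. Writing $V^j$ for the $j$-th derivative along $V$, and choosing $\kappa$ large, we have
\begin{equation}\label{tang}
Vr(y_0)=0\,,\qquad V^2r(y_0)=\langle{\rm Hess}\,r(y_0)V_0,V_0\rangle+\kappa|V_0|^2>0\,.
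\end{equation}
Hence $V$ touches $\mathcal S$ from inside. Both (\ref{sep}) and (\ref{tang}) survive small $C^1$ perturbations of $V$, the latter at a nearby point, because $Vr$ changes sign on $\mathcal S$ at $y_0$.

By Thom's transversality theorem we may then assume that $Vr,\dots,V^Nr$ have no common zero on the $(N-1)$-manifold $\mathcal S$. Indeed, the condition $V=0$ has codimension $N$. Where $V\ne0$, the $N$ equations are independent conditions on the jet of $V$, since $V^jr$ equals $\langle\nabla r,D^{j-1}V(V,\dots,V)\rangle$ plus terms involving lower derivatives of $V$. Consequently no orbit stays in $\mathcal S$ during a time interval. With $\varphi$ the flow of $V$, let
$$
g(y):=\int_0^1(1-\tau)\,r(\varphi_\tau(y))^2\,d\tau\,.
$$
Integration by parts gives $Vg(y)=\int_0^1r(\varphi_\tau(y))^2\,d\tau>0$ for $y\in\mathcal S$. Proposition \ref{flex} applies, and (\ref{ex}) and (\ref{sep}) show that $\mathscr C$ is not forcing.
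\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}(b)]
If $D$ is star-shaped with respect to $c$, then $\langle\nu(y),y-c\rangle\ge0$ on $\mathcal S$. So $\mathscr C(y)\supseteq\mathscr R_-(y)$, and Theorem \ref{main} applies. Otherwise the nonempty open set $\{y\in D:[c,y]\subseteq D\}$ is not the whole of $D$, and it has a boundary point $y_1\in D$. The segment $[c,y_1]$ lies in $\overline D$ and meets $\mathcal S$. Hence $V(y):=y-c$ touches $\mathcal S$ from inside, and Proposition \ref{flex} with $g(y):=|y-c|^2$ gives (\ref{ex}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{degree}]
Choose a continuous map $X:\mathcal S\to\mathbb S^{N-1}$ of degree $d$, different from $\nu$ and from $-\nu$. Apply Theorem \ref{conv}(a) to $\mathscr C(y):=\{-\lambda X(y):\lambda\ge0\}$. In the resulting example the linear homotopy between $\vartheta(x,\cdot)$ and $X$ does not vanish on $\mathcal S$, so $\deg(\vartheta(x,\cdot),D,0)=d$.
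\end{proof}

\section{Appendix: A review on microlocal Morse theory}

The material in this section is known. By a sheaf we mean an object of the bounded derived category of sheaves of vector spaces over our field. Its microsupport \cite[Definition 5.1.2]{KS} is denoted by $SS(\mathcal F)$. The following theorem is due to Guillermou \cite{Gui1,Gui2}; see also \cite[Section 3]{Ike}.

\begin{theorem}\label{gui}
Let $M$ be a closed connected manifold, and let $\mathcal L\subseteq T^*M$ be a closed connected embedded Lagrangian submanifold on which the Liouville form equals $df$. There is a sheaf $\mathcal F$ on $M\times\R$ whose microsupport, outside the zero section, is
$$
\widehat{\mathcal L}:=\big\{(m,-f(m,\zeta);\tau\zeta,\tau):(m,\zeta)\in\mathcal L,\ \tau>0\big\}\,,
$$
and which is simple along $\widehat{\mathcal L}$. For large $C$, it vanishes on $\{t<-C\}$ and is the constant sheaf of rank one on $\{t>C\}$.
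\end{theorem}

Let $\mathcal F$ be this sheaf and let $\phi:M\times\R\to\R$ be smooth and proper, with $d\phi\ne0$ everywhere. A point $p$ is called {\em $\mathcal F$-critical} if $d\phi(p)\in SS(\mathcal F)$. The spaces $A^c:=H^*(\{\phi<c\};\mathcal F)$ are modules over $H^*(M)$.

\begin{lemma}\label{mm}
Let $c<c'\le+\infty$.
\begin{enumerate}
\item[(i)] If $\{c\le\phi<c'\}$ has no $\mathcal F$-critical points, the restriction $A^{c'}\to A^c$ is an isomorphism.
\item[(ii)] If it has finitely many, all at level $c$, there is an exact sequence of $H^*(M)$-modules
$$
\bigoplus_pH^*\big((R\Gamma_{\{\phi\ge c\}}\mathcal F)_p\big)\longrightarrow A^{c'}\longrightarrow A^c\,,
$$
where $p$ runs over these points. Classes of positive degree act as zero on the first term.
\item[(iii)] If the graph of $d\phi$ is transversal to $\widehat{\mathcal L}$ at $d\phi(p)$, the summand corresponding to $p$ has dimension one.
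\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the microlocal Morse lemma \cite[Corollary 5.4.19]{KS}. Part (iii) is what simplicity means \cite[Proposition 7.5.3 and Definition 7.5.4]{KS}. For (ii), the relative term in the long exact sequence is $H^*(\{\phi<c'\};R\Gamma_{\{\phi\ge c\}}\mathcal F)$. By (i) it does not change as $c'$ decreases to $c$, so it is the cohomology of the restriction of $R\Gamma_{\{\phi\ge c\}}\mathcal F$ to the compact set $\phi^{-1}(c)$. By the definition of the microsupport, this restriction is supported at the points $p$. A class of positive degree vanishes near this finite set, and hence acts as zero.
\end{proof}

\end{document}
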